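# Self-Adjointness of Tensor Products of Indefinite Spectral Triples

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Noncommutative models of particle physics are built as products of geometries. In semi-Riemannian signature spinors form a Krein space [1, 13], and spectral triples are replaced by indefinite spectral triples (ISTs). Bizi proved that the tensor product of two ISTs is an IST, and that the metric and KO-dimensions add [3, Theorems 5.1 and 5.2]. In that theorem the Dirac operators are only symmetric. Let us recall what is known about self-adjointness.

1. Products of ordinary spectral triples are self-adjoint [5]. On Hilbert spaces, the adjoint of a tensor sum is known when one term is symmetric and the other self-adjoint [11]. For the spectral theory of tensor sums of closed operators, see [8].
2. By a theorem of Baum [1, Satz 3.19], the Dirac operator of a manifold is essentially self-adjoint when the Wick-rotated metric is complete. This covers products of two such manifolds.
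3. Van den Dungen treats the product of such a manifold with a finite-dimensional triple [6].
4. Bizi, Brouder and Besnard take self-adjointness as an axiom and state that it passes to products [4, Section 5]. They leave functional analysis aside and give no proof.

In this paper we determine exactly which triples preserve self-adjointness in every product. The results are the following.

1. An IST has a self-adjoint product with every self-adjoint IST **if and only if** $\operatorname{Tr}[D,Z]=0$ whenever $Z$ and $[D,Z]$ are trace class (Theorem 3.1).
2. This trace condition is stable under products. It holds for all manifolds covered by Baum's theorem, and for all self-adjoint ISTs whose resolvent is $O(1/|z|)$ along one sequence $z\to\infty$ (Theorems 4.1 and 4.2). The other factor is then an arbitrary self-adjoint IST.
3. The unconditional statement of [4] is false, even for the square of a flat, globally hyperbolic surface (Theorem 5.1).
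4. A product of self-adjoint ISTs may have no self-adjoint extension at all. This can happen as soon as the resolvent bound is weakened by a factor tending to infinity (Theorem 6.1).

Some of the tools have earlier sources. Testing finite-rank approximation against trace class operators is standard in the study of rank one density [10, 12]. Kissin and Shulman study such approximation in domains of derivations [9]. The banded eigenvector systems of Section 6 are inspired by the example of Larson and Wogen [10]. The cut-offs and mollifiers of Section 4 are those of the usual proof of Baum's theorem [13].

The paper is organized as follows. Section 2 fixes the notation. Section 3 proves the criterion, and Section 4 verifies it for two large classes of triples. Sections 5 and 6 contain the counterexamples.

## 2 Indefinite Spectral Triples

In this section we recall the definitions of [3, Chapter 5]. Krein spaces are separable, and their products $(\cdot,\cdot)$ are linear in the second argument. The Krein adjoint is denoted $\times$. Norms refer to a fundamental symmetry; neither the trace class nor the trace depends on its choice.

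**Definition 2.1.** An IST $S=(\mathcal A,\mathcal K,D,\chi,J)$ consists of:

- a Krein space $\mathcal K$ with a bounded grading $\chi$ such that $\chi^\times=(-1)^\sigma\chi$, where $\sigma\in\{0,1\}$;
- a $*$-algebra $\mathcal A$, represented involutively by bounded even operators;
- an odd symmetric operator $D$ with dense domain $\mathcal D(D)$;
- a bounded antilinear operator $J$ that commutes with $D$ and satisfies $J^2=\epsilon$, $J\chi=\epsilon''\chi J$ and $J^\times=\kappa J$ for some signs $\epsilon,\epsilon'',\kappa$.

We call $S$ *self-adjoint* if $\overline D=D^\times$.

The data $\sigma,\epsilon,\epsilon'',\kappa$ are equivalent to the metric and KO-dimensions $(m,n)$. The algebra plays no role below, and the abstract triples we construct carry the scalars.

The product $S_1\times S_2$ lives on the completed tensor product of $\mathcal K_1$ and $\mathcal K_2$, with
$$
(\varphi_1\otimes\varphi_2,\psi_1\otimes\psi_2)=(\varphi_1,\psi_1)_1(\varphi_2,\beta\psi_2)_2,\qquad \beta=(i^{\sigma_2}\chi_2)^{\sigma_1}.
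$$
Its Dirac operator is $D=D_1\otimes1+\chi_1\otimes D_2$, defined on the algebraic tensor product of the two domains.

Self-adjointness of a product does not depend on the order of the factors [3, Theorem 5.3]. Nor does it depend on the bracketing, since both bracketings of three factors give the same operator and, up to a sign, the same Krein product.

To a symmetric operator $D$ we associate its *boundary form*
$$
\Gamma_D(\varphi,\psi)=(\varphi,D^\times\psi)-(D^\times\varphi,\psi),\qquad \varphi,\psi\in\mathcal D(D^\times).
$$
Since $D^{\times\times}=\overline D$, we have $\overline D=D^\times$ if and only if $\Gamma_D=0$.

**Proposition 2.1.** *If $S_1\times S_2$ is self-adjoint and $\mathcal K_2\ne0$, then $S_1$ is self-adjoint.*

**Proof.** For $\psi\in\mathcal D(D_1^\times)$ and $w\in\mathcal D(D_2)$, we have $D^\times(\psi\otimes w)=D_1^\times\psi\otimes w+\chi_1\psi\otimes D_2w$. The terms containing $D_2$ cancel in the boundary form, so
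$$
\Gamma_D(\varphi\otimes w',\psi\otimes w)=\Gamma_{D_1}(\varphi,\psi)\,(w',\beta w)_2 .
$$
The last factor can be chosen nonzero. ∎

## 3 The Trace Condition

We now characterize the triples whose products with self-adjoint triples are self-adjoint.

**Definition 3.1.** For bounded operators $Z,W$ on $\mathcal K$, we write $W=[D,Z]$ if
$$
(u,Wv)=(Du,Zv)-(u,ZDv)\qquad\text{for all }u,v\in\mathcal D(D). \tag{3.1}
$$
An IST satisfies the *trace condition* if $\operatorname{Tr}W=0$ whenever $Z$ and $W=[D,Z]$ are trace class.

For $Z=\psi(\varphi,\cdot)$ with $\varphi,\psi\in\mathcal D(D^\times)$, one finds $\operatorname{Tr}[D,Z]=\Gamma_D(\varphi,\psi)$. The trace condition therefore implies self-adjointness.

**Theorem 3.1.** *Let $S_1$ be an IST, and fix any pair $(m,n)$ of metric and KO-dimensions. The following are equivalent:*

1. *$S_1$ satisfies the trace condition.*
2. *$S_1\times S_2$ is self-adjoint for every self-adjoint IST $S_2$.*
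3. *$S_1\times S_2$ is self-adjoint for every self-adjoint IST $S_2$ of dimensions $(m,n)$.*

The proof uses two lemmas. We put $\tau=(-1)^{\sigma_1}$, and write $\chi_1u=s_uu$ for homogeneous $u$. Thus $(u,v)_1=0$ unless $s_v=\tau s_u$. Let $c_u$ be the bounded map $\psi_1\otimes\psi_2\mapsto(u,\psi_1)_1\psi_2$.

**Lemma 3.1.** *We have $\Psi\in\mathcal D(D^\times)$ and $D^\times\Psi=\Psi'$ if and only if, for every homogeneous $u\in\mathcal D(D_1)$, the vector $c_u\Psi$ lies in $\mathcal D(D_2^\times)$ and*
$$
\tau s_u\,D_2^\times c_u\Psi=c_u\Psi'-c_{D_1u}\Psi .
$$

**Proof.** The identity $(D(u\otimes w),\Psi)=(u\otimes w,\Psi')$ reads
$$
s_u(D_2w,\beta c_u\Psi)_2=\big(w,\beta(c_u\Psi'-c_{D_1u}\Psi)\big)_2 .
$$
Let $w$ run through $\mathcal D(D_2)$ and use $D_2^\times\beta=\tau\beta D_2^\times$. ∎

**Lemma 3.2.** *Let $B_0,B_0'$ be odd closable operators on a separable graded Hilbert space, not necessarily densely defined. Assume $\langle B_0'f,g\rangle=\langle f,B_0g\rangle$ on their domains. Then there is a closed, densely defined odd operator $B$ with $B\supset B_0$ and $B^\dagger\supset B_0'$.*

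**Proof.** Let $e$ be a homogeneous vector outside $\overline{\mathcal D(B_0)}$. Since $B_0'$ is closable, its adjoint relation has dense domain. This relation therefore contains a pair $(e',f)$ of vectors of opposite parities, with $e'$ arbitrarily close to $e$ and outside $\overline{\mathcal D(B_0)}$. Extending $B_0$ by $e'\mapsto f$ preserves all the hypotheses.

Perform this step alternately on $B_0$ and $B_0'$, with $e$ running through a dense sequence of homogeneous vectors and with errors tending to zero. The two resulting operators are densely defined and formally adjoint. Take for $B$ the closure of the first. ∎

We can now prove the theorem. Clearly 2 implies 3.

**Proof that 1 implies 2.** Let $\Phi,\Psi\in\mathcal D(D^\times)$. There are trace class operators $Z,W$ on $\mathcal K_1$ such that, for every bounded $T$,
$$
\begin{aligned}
\operatorname{Tr}(ZT)&=(\Phi,(T\otimes1)\Psi),\\
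\operatorname{Tr}(WT)&=(\Phi,(T\otimes1)D^\times\Psi)-(D^\times\Phi,(T\otimes1)\Psi).
\end{aligned}
$$
Take $T=v(u,\cdot)_1$, with $u,v\in\mathcal D(D_1)$ homogeneous and $s_v=\tau s_u$. By Lemma 3.1 and the self-adjointness of $S_2$, we have $c_u\Psi\in\mathcal D(\overline{D_2})$. Hence $(T\otimes1)\Psi=v\otimes c_u\Psi$ lies in $\mathcal D(\overline D)$, and
$$
\overline D(v\otimes c_u\Psi)=D_1v\otimes c_u\Psi+v\otimes c_uD^\times\Psi-v\otimes c_{D_1u}\Psi .
$$
Pairing with $\Phi$ gives $(u,Wv)_1=(D_1u,Zv)_1-(u,ZD_1v)_1$.

This identity involves only the even part $W_{\rm ev}$ of $W$ and the odd part $Z_{\rm odd}$ of $Z$. For these parts it also holds when $s_v=-\tau s_u$, since both sides then vanish. Thus $W_{\rm ev}=[D_1,Z_{\rm odd}]$, and
$$
\Gamma_D(\Phi,\Psi)=\operatorname{Tr}W=\operatorname{Tr}W_{\rm ev}=0. \qquad ∎
$$

**Proof that 3 implies 1.** Suppose that $Z$ and $W=[D_1,Z]$ are trace class, with $\operatorname{Tr}W\ne0$. Conjugating by $\chi_1$ and averaging, we may assume that $Z$ is odd and $W$ is even. We construct a triple $S_2$ that violates 3.

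*Step 1: expansions.* Choose a countable dense additive subgroup in each homogeneous part of $\mathcal D(D_1)$, and let $\mathcal C$ be their union. Every homogeneous vector is a sum $\sum_kz_k$ with $z_k\in\mathcal C$ and $\|z_k\|=O(4^{-k})$. This has two consequences.

- Each of $Z$ and $W$ is a sum of operators $\xi(\zeta,\cdot)_1$ of its own parity, where the $\xi$ and the $\zeta$ form square-summable families of multiples of elements of $\mathcal C$. To see this, expand the vectors of an absolutely convergent rank one decomposition, and balance the norms in each term.
- There is a square-summable family $\mathcal F$ of multiples of elements of $\mathcal C$ whose combinations with $\ell^2$ coefficients include all of $\mathcal C\cup D_1\mathcal C$. For each vector of this countable set, take the vectors $2^kz_k$, scaled by a sufficiently small constant.

We form a sequence of triples $(x_j,x_j',y_j)$. It consists of $(\xi,0,\zeta)$ for each term of $Z$, of $(0,\xi,\zeta)$ for each term of $W$, and of $(\xi,0,0)$ and $(0,0,\xi)$ for each $\xi\in\mathcal F$. Then
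$$
Z=\sum_jx_j(y_j,\cdot)_1,\qquad W=\sum_jx_j'(y_j,\cdot)_1 .
$$
There are signs $s_j$ such that $\chi_1$ acts on $x_j,x_j',y_j$ by $s_j,-s_j,-\tau s_j$ respectively. We grade $\ell^2$ by $\mathsf s=\operatorname{diag}(s_j)$.

*Step 2: an operator on $\ell^2$.* Define $Xu=((u,x_j)_1)_j\in\ell^2$, and similarly $X'u$ and $Yu$. For homogeneous $u,v\in\mathcal D(D_1)$, set
$$
B_0Xu=\tau s_u(X'u-XD_1u),\qquad B_0'Yv=-s_vYD_1v .
$$
The $j$-th coordinate of $X'u-XD_1u$ is $(u,x_j'-D_1x_j)_1$. It is a continuous linear function of $Xu$, because $x_j'-D_1x_j$ is an $\ell^2$ combination of the $x_k$. So $B_0$ is well defined and closable, and the same argument applies to $B_0'$. Both operators are odd.

We have $\langle Yv,Xu\rangle=(u,Zv)_1$ and $\langle Yv,X'u\rangle=(u,Wv)_1$. By (3.1),
$$
\langle Yv,B_0Xu\rangle=-\tau s_u(u,ZD_1v)_1=-s_v(u,ZD_1v)_1=\langle B_0'Yv,Xu\rangle .
$$
Let $B$ be the operator given by Lemma 3.2.

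*Step 3: the triple.* Let $\sigma_2,\epsilon,\epsilon'',\kappa$ correspond to $(m,n)$. On $\mathcal K_0=\ell^2\oplus\ell^2$ define
$$
\chi_2=\mathsf s\oplus(-1)^{\sigma_2}\mathsf s,\qquad D_2=B\oplus\tau B^\dagger,\qquad(\cdot,\cdot)_2=\langle\cdot,\Sigma\beta^{-1}\cdot\rangle,
$$
where $\Sigma$ exchanges the summands. The operator $\Sigma\beta^{-1}$ is a self-adjoint unitary, and $\chi_2^\times=(-1)^{\sigma_2}\chi_2$. From $(\Sigma D_2)^\dagger=\tau\Sigma D_2$ and $D_2\beta=\tau\beta D_2$ we get $D_2^\times=D_2$.

To obtain a charge conjugation, add to $\mathcal K_0$ its complex conjugate space. Equip this second summand with the conjugate Dirac operator, with $\epsilon''$ times the conjugate grading, and with $\epsilon\kappa$ times the conjugate product. Setting $J_2(\psi\oplus\bar\varphi)=\epsilon\varphi\oplus\bar\psi$ gives a self-adjoint IST of dimensions $(m,n)$.

Finally, let $(e_j)$ be the standard basis of $\ell^2$ and put
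$$
\Psi=\sum_jx_j\otimes(e_j\oplus0),\qquad\Psi'=\sum_jx'_j\otimes(e_j\oplus0),\qquad\Phi=\sum_jy_j\otimes(0\oplus e_j).
$$
Lemma 3.1 gives $D^\times\Psi=\Psi'$ and $D^\times\Phi=0$. Hence $\Gamma_D(\Phi,\Psi)=\sum_j(y_j,x_j')_1=\operatorname{Tr}W\neq0$. ∎

**Corollary 3.1.** *If $S_1$ and $S_1'$ satisfy the trace condition, then so does $S_1\times S_1'$.*

**Proof.** For self-adjoint $S_2$, the theorem applied twice shows that $S_1\times(S_1'\times S_2)$ is self-adjoint. Change the bracketing and use the converse implication. ∎

## 4 Triples That Satisfy the Trace Condition

In this section we give one spectral and one geometric sufficient condition.

**Theorem 4.1.** *Let $S$ be self-adjoint. Suppose that there is a sequence $z_k\to\infty$ in the resolvent set of $\overline D$ such that $\|z_k(\overline D-z_k)^{-1}\|$ is bounded. Then $S$ satisfies the trace condition.*

**Proof.** Put $R_k=(\overline D-z_k)^{-1}$, so that $R_k^\times=(\overline D-\bar z_k)^{-1}$. Equation (3.1) extends to $\mathcal D(\overline D)$. Applied to $R_k^\times u$ and $R_kv$, it gives $R_kWR_k=ZR_k-R_kZ$. Thus $\operatorname{Tr}(WR_k^2)=0$.

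On $\mathcal D(\overline D)$ we have $z_kR_k=-1+R_k\overline D$. The bounded sequence $z_kR_k$ therefore converges strongly to $-1$, and $\operatorname{Tr}W=\lim\operatorname{Tr}(Wz_k^2R_k^2)=0$. ∎

This applies to finite triples and to ordinary spectral triples. It applies more generally whenever $\overline D$ or $i\overline D$ is a bounded perturbation of a Hilbert-self-adjoint operator.

We turn to manifold ISTs, for which we use the imaginary convention of [3]. The Dirac operator is defined on compactly supported smooth spinors. The Krein space depends on a splitting of the tangent bundle [2], and this splitting also defines the Wick-rotated Riemannian metric $g_R$.

**Theorem 4.2.** *A manifold IST whose metric $g_R$ is complete satisfies the trace condition.*

**Proof.** Let $Z$ and $W=[D,Z]$ be trace class. Let $\rho$ be a real smooth function with compact support in a chart that trivializes the spinor bundle. For $Z'=\rho Z\rho$ we have
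$$
W':=[D,Z']=\rho W\rho+[D,\rho]Z\rho+\rho Z[D,\rho].
$$
Regard $Z'$ and $W'$ as trace class operators on $L^2(\mathbb R^d,\mathbb C^N)$. Let $P$ be a first order operator with smooth compactly supported coefficients that equals $D$ near $\operatorname{supp}\rho$.

Let $F_h$ be convolution with a standard mollifier, so that $F_h^2$ is a mollifier too. Friedrichs' lemma [7] states that the operators $[F_h^2,P]$ are uniformly bounded and tend strongly to zero as $h\to0$. Since $F_hP$ and $PF_h$ are bounded,
$$
\operatorname{Tr}(F_hW'F_h)=\operatorname{Tr}\big((F_hP)Z'F_h-F_hZ'(PF_h)\big)=\operatorname{Tr}(Z'[F_h^2,P])\longrightarrow0 .
$$
Hence $\operatorname{Tr}W'=0$. This says that
$$
\operatorname{Tr}(Wf)=-\operatorname{Tr}(Z[D,f]) \tag{4.1}
$$
for $f=\rho^2$. By polarization and a partition of unity, (4.1) holds for all $f\in C_c^\infty$.

Completeness provides $f_k\in C_c^\infty$ with $0\le f_k\le1$, $f_k\to1$ pointwise, and $\sup|df_k|_{g_R}\to0$. Then $\|[D,f_k]\|\to0$, and (4.1) gives $\operatorname{Tr}W=0$. ∎

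## 5 A Flat Counterexample: The Causal Diamond

In this section we show that self-adjointness of both factors is not enough, even for manifolds. Let $M=(0,1)^2$, with null coordinates $(a,b)$ and metric $4\,da\,db$. This is a causal diamond in the Minkowski plane, so it is flat and globally hyperbolic.

**Theorem 5.1.** *There is a smooth splitting of $TM$ for which the manifold IST $S_M$ is self-adjoint, but $S_M\times S_M$ is not.*

### 5.1 The Spinor Krein Space

Write spinors as $\psi=\psi_+e_++\psi_-e_-$, and let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. We have
$$
\chi_M=\sigma_z,\qquad D_M=i\begin{pmatrix}0&\partial_a\\ \partial_b&0\end{pmatrix},\qquad(\varphi,\psi)=\int\varphi^\dagger\sigma_x\psi\,da\,db .
$$
A splitting is given by a unit covector field $e^{-\theta}da+e^\theta db$, where $\theta$ is any smooth real function. The corresponding norm is
$$
\|\psi\|^2=\int\big(e^\theta|\psi_+|^2+e^{-\theta}|\psi_-|^2\big)\,da\,db .
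$$

**Lemma 5.1.** *Suppose that $\int e^\theta db$ diverges at both ends of every line $a=\mathrm{const}$, and that $\int e^{-\theta}da$ diverges at both ends of every line $b=\mathrm{const}$. Then $S_M$ is self-adjoint.*

**Proof.** If $\eta$ is the fundamental symmetry, then $\eta D_M=ie^{-\theta}\partial_b\oplus ie^\theta\partial_a$. In the variables $a$ and $r=\int_{1/2}^be^\theta db$, the first summand is $i\partial_r$ on $C_c^\infty((0,1)\times\mathbb R)\subset L^2(da\,dr)$. This operator is essentially self-adjoint. The second summand is treated in the same way. ∎

### 5.2 Two Beams in a Quadrant

The main step takes place in the quadrant $x,y>0$, with the wave operator $L=\partial_x^2-\partial_y^2$. We send two beams along the diagonal towards the origin, and narrow them alternately while keeping their mutual flux constant.

For functions $U,V$ on the quadrant and weights $\theta_1(x),\theta_2(y)$, put
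$$
\begin{aligned}
E&=\int e^{\theta_1+\theta_2}\big(U_y^2+(LV)^2\big)+e^{-\theta_1-\theta_2}U_x^2+e^{\theta_1-\theta_2}\big(V_y^2+(LU)^2\big)+e^{\theta_2-\theta_1}V_x^2,\\
R&=\int e^{|\theta_1|+|\theta_2|}\,x^{-4}(U^2+V^2).
\end{aligned}
$$

**Lemma 5.2.** *For every $\alpha>0$ there are smooth real $\theta_1,\theta_2$ and real locally Lipschitz $U,V$ such that:*

- *$U$ and $V$ are supported in $\{x,y\le\alpha,\ 1/2\le x/y\le2\}$, and $LU,LV$ are locally bounded;*
- *$E<\infty$ and $R+ER\le\alpha$;*
- *$\int(V_x\,LU+U_x\,LV)\,dx\,dy=-2$.*

**Proof.** We use $s=x-y$ and $t=x+y$, so that $\partial_x=\partial_s+\partial_t$ and $L=4\partial_s\partial_t$.

*Step 1: profiles.* A *profile* is a pair $(u,v)$ of continuous piecewise affine functions of $s$, supported in $[-2,2]$. A *move* modifies one of the two functions inside an interval on which the other is affine.

For an interval $I$ of length $\ell$, let $u_I,v_I$ be the compactly supported functions with $u_I'=1_I-1_{I+\ell}$ and $v_I'=1_I-1_{I-\ell}$. Take
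$$
I_0=[-\tfrac13,\tfrac23],\qquad I_1=[-\tfrac13,\tfrac16],\qquad I_2=[-\tfrac1{12},\tfrac16]=\tfrac14I_0 .
$$
Starting from $(u_{I_0},v_{I_0})$, we make six moves.

- Replace $v_{I_0}$ by $2v_{I_1}$, first on $I_0$ and then on $I_0-1$. The two functions agree at $-\frac13$.
- Replace $u_{I_0}$ by $u_{I_1}$. They differ only on $[\frac16,\frac53]$, where $v_{I_1}=0$.
- Replace $u_{I_1}$ by $2u_{I_2}$, first on $I_1$ and then on $I_1+\frac12$. The two functions agree at $\frac16$.
- Replace $2v_{I_1}$ by $2v_{I_2}$. They differ only on $[-\frac56,-\frac1{12}]$, where $u_{I_2}=0$.

The final profile is $\frac12(u_{I_0}(4s),v_{I_0}(4s))$. Note also that $\int u_{I_0}'v_{I_0}'\,ds=1$.

*Step 2: realizing one move.* Let $h$ be small and put $\delta=h^9$. Consider one of the six moves, say $(u,v)\to(u,\tilde v)$, made on an interval $[s_-,s_+]\subset[-2,2]$ where $u'=c$. Fix smooth functions $w,k,\zeta$ such that:

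- $w$ is supported in $[-4,4]$, and $w'=-c$ on $[-3,3]$;
- $k$ is supported in $[-42,22]$, and $k=1$ on $[-40,20]$;
- $\zeta=0$ on $(-\infty,-1]$, and $\zeta=1$ on $[1,\infty)$.

On the strip $|t|\le50$ of the plane, define
$$
U=u(s)+k(s)w(t),\qquad V=\tilde v(s)+\zeta(t/h^2)\,(v-\tilde v)(s).
$$
Thus $(U,V)=(u,v)$ for $t\ge4$, and $(U,V)=(u,\tilde v)$ for $t\le-4$. Set
$$
X_0=[\tfrac{s_-}2-h^2,\tfrac{s_+}2+h^2],\qquad X_1=[8,13],\qquad X_2=[-23,-18],\qquad Q_i=X_i\times(-X_i).
$$
We choose $e^{\theta_1}=h^6$ on $X_0\cup X_1\cup X_2$. We choose $e^{\theta_2}=h^6$ on $-X_0$, and $e^{\theta_2}=h^{-6}$ on $(-X_1)\cup(-X_2)$. Elsewhere $\theta_1=\theta_2=0$.

The following facts are read off from the formulas.

- On $X_i\times(-X_j)$ with $i\neq j$ we have $|s|,|t|\ge5$, so $U=V=0$.
- $LU=4k'w'$ is supported in $Q_1\cup Q_2$, where $V=0$.
- $LV=O(h^{-2})$ is supported in $\{s\in[s_-,s_+],\ |t|\le h^2\}\subset Q_0$.
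- On $Q_0$ we have $U_x=u'(s)-c$. This vanishes for $s\in[s_-,s_+]$, hence outside two corner triangles of area $O(h^4)$.

In particular, $V_xLU+U_xLV=0$ on the whole strip.

Now rescale by $U\mapsto\delta^{1/2}U(\cdot/\delta)$, likewise for $V$, and by $\theta_i\mapsto\theta_i(\cdot/\delta)$. In $E$, this multiplies the terms with first derivatives by $\delta$ and the terms with $L$ by $\delta^{-1}$. The contributions to $E$ are:

| Term | Scale factor | Weight | Unweighted integral | Total |
|---|---|---|---|---|
| $U_x^2$ on $Q_0$ | $h^9$ | $h^{-12}$ | $O(h^4)$ | $O(h)$ |
| $(LV)^2$ | $h^{-9}$ | $h^{12}$ | $O(h^{-2})$ | $O(h)$ |
| $(LU)^2$ | $h^{-9}$ | $h^{12}$ | $O(1)$ | $O(h^3)$ |
| all other terms | $h^9$ | $\le h^{-6}$ | $O(h^{-2})$ | $O(h)$ |

A move that modifies $u$ is realized by exchanging $U$ with $V$ and $\theta_2$ with $-\theta_2$. This exchange leaves $E$ unchanged.

*Step 3: assembling the moves.* For $n\ge n_0$, put $\delta_n=4^{-n}$ and $h_n=\delta_n^{1/9}$. Realize the six moves at scale $\delta_n$, centered at the points
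$$
x=y=4^{-j/54},\qquad j=6n,\dots,6n+5 .
$$
These coordinates, and the distances between consecutive centers, are comparable to $h_n$. The strips have width $O(h_n^9)$. For large $n_0$ they are therefore disjoint, and the weights of each strip meet the supports of $U,V$ only inside that strip.

By Step 1, the rescaled profile leaving a strip is the one entering the next. Between two strips we let $(U,V)$ be this function of $s$. Each such stretch has $LU=LV=0$ and contributes $O(h_n)$ to $E$.

Just above the first strip, we cut off both functions by the same smooth factor $\mu(t)$, which goes from $1$ to $0$ over a length $\delta_{n_0}$. This contributes $O(h_{n_0}^{-9})$ to $E$. It is the only place where $V_xLU+U_xLV$ is nonzero. If $(u,v)$ is the rescaled initial profile, then
$$
\int(V_xLU+U_xLV)\,dx\,dy=\int\big(4\mu\mu'u'v'+2\mu'^2(uv)'\big)\,ds\,dt=-2\int u'v'\,ds=-2 .
$$

Since $\sum h_n<\infty$, we obtain $E=O(h_{n_0}^{-9})$. A strip contributes $O(h_n^{-12}h_n^{-4}\delta_n^3)=O(h_n^{11})$ to $R$, and a stretch between strips contributes $O(h_n^{15})$. Hence $R=O(h_{n_0}^{11})$ and $ER=O(h_{n_0}^2)$.

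Finally, smooth each jump of $\theta_1,\theta_2$ monotonically on a short interval. All integrands are bounded on each strip, so for sufficiently short intervals these estimates persist. Taking $n_0$ large proves the lemma. ∎

### 5.3 Proof of Theorem 5.1

Use coordinates $(a,b,a',b')$ on $M\times M$, and write $e_{+-}=e_+\otimes e_-$, and so on. Here $\beta=i\sigma_z$, so the Krein product has matrix $\sigma_x\otimes\sigma_y$. Moreover $D^2=-\Box$, where $\Box=\partial_a\partial_b+\partial_{a'}\partial_{b'}$.

For real functions $\mathbf U,\mathbf V$, put $\Psi=-iD(\mathbf Ue_{+-})$ and $\Phi=-iD(\mathbf Ve_{++})$. In the sense of distributions,
$$
\begin{aligned}
\Psi&=\partial_{a'}\mathbf U\,e_{++}+\partial_b\mathbf U\,e_{--},& D\Psi&=i\,\Box\mathbf U\,e_{+-},\\
\Phi&=\partial_{b'}\mathbf V\,e_{+-}+\partial_b\mathbf V\,e_{-+},& D\Phi&=i\,\Box\mathbf V\,e_{++}.
\end{aligned}
$$
If these four spinors have finite norm, then $\Phi,\Psi\in\mathcal D(D^\times)$ and
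$$
\Gamma_D(\Phi,\Psi)=\int\big(\partial_b\mathbf V\,\Box\mathbf U+\partial_b\mathbf U\,\Box\mathbf V\big)\,da\,db\,da'db'. \tag{5.1}
$$

We work near the corner $(0,0)$ of the first factor and near the corner $(1,0)$ of the second, with coordinates
$$
2a=xe^{\xi},\quad 2b=xe^{-\xi},\qquad 2(1-a')=ye^{\xi'},\quad 2b'=ye^{-\xi'} .
$$
The measure becomes $\frac14xy\,dx\,dy\,d\xi\,d\xi'$, and
$$
\begin{gathered}
\partial_b=e^{\xi}(\partial_x-x^{-1}\partial_\xi),\qquad \partial_{a'}=-e^{-\xi'}(\partial_y+y^{-1}\partial_{\xi'}),\qquad\partial_{b'}=e^{\xi'}(\partial_y-y^{-1}\partial_{\xi'}),\\
\Box=x^{-2}\big((x\partial_x)^2-\partial_\xi^2\big)-y^{-2}\big((y\partial_y)^2-\partial_{\xi'}^2\big).
\end{gathered}
$$

Take the functions of Lemma 5.2 with $\alpha<1/100$. Viewed in a single copy of $M$, the sectors $\{|\xi|\le2,\ x\le1/100\}$ and $\{|\xi'|\le2,\ y\le1/100\}$ are disjoint. Choose a smooth function $\theta$ on $M$ that equals

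- $\theta_1(x)$ on $\{|\xi|\le1,\ x\le\alpha\}$;
- $\theta_2(y)$ on $\{|\xi'|\le1,\ y\le\alpha\}$;
- $\log\frac{a(1-a)}{b(1-b)}$ outside the two larger sectors.

Every null line of $M$ meets the larger sectors in a compact set. By Lemma 5.1, $S_M$ is self-adjoint.

Fix a nonzero real $\rho\in C_c^\infty((-1,1)^2)$, and put
$$
\mathbf U=(xy)^{-1/2}\rho(\xi,\xi')\,U,\qquad \mathbf V=(xy)^{-1/2}\rho(\xi,\xi')\,V .
$$
After multiplication by $(xy)^{1/2}$, the functions $\partial_b\mathbf U$, $\partial_{a'}\mathbf U$, $\partial_{b'}\mathbf U$ and $\Box\mathbf U$ become
$$
e^\xi\rho\,U_x,\qquad-e^{-\xi'}\rho\,U_y,\qquad e^{\xi'}\rho\,U_y,\qquad\rho\,LU,
$$
up to errors bounded by $C|U|/x^2$ and supported in $|\xi|,|\xi'|\le1$. The constant $C$ depends only on $\rho$. The same holds for $\mathbf V$.

The weights in $E$ are exactly those of the spinor components above. The four squared norms are therefore $O(E+R)$, hence finite. Applying the Cauchy–Schwarz inequality to the error terms in (5.1), we get
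$$
\Gamma_D(\Phi,\Psi)=-\frac12\int e^\xi\rho^2\,d\xi\,d\xi'+O\big(\sqrt{ER}+R\big).
$$
This is nonzero for small $\alpha$. ∎

The same example settles the question in all signatures.

**Corollary 5.1.** *Fix two signatures of even dimension. Self-adjoint manifold ISTs of these signatures always have a self-adjoint product if and only if at least one of the signatures is definite.*

**Proof.** In definite signature, one of $\pm1,\pm\chi$ is a fundamental symmetry [3, Section 3.2]. Then $\overline D$ or $i\overline D$ is Hilbert-self-adjoint, and Theorems 4.1 and 3.1 apply.

Otherwise the two signatures are those of $M\times T_1$ and $M\times T_2$, where each $T_i$ is a flat torus or a point. The manifold IST of $M\times T_i$ is $S_M\times S_{T_i}$ [3, Section 4.8], since the algebraic tensor product of the domains is a core. It is self-adjoint by Theorems 4.2 and 3.1. The product of these two triples can be rearranged as $(S_M\times S_M)\times(S_{T_1}\times S_{T_2})$, which is not self-adjoint by Proposition 2.1. ∎

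## 6 A Product Without Self-Adjoint Extension

One could still hope to make every product self-adjoint by enlarging its domain. In this section we rule this out, and show at the same time that the rate in Theorem 4.1 is optimal.

**Theorem 6.1.** *Let $\omega:(0,\infty)\to[1,\infty)$ tend to infinity at infinity. There are self-adjoint ISTs $S_1,S_2$, of dimensions $(m,n)=(2,0)$ and $(0,0)$, such that:*

- *each $\overline{D_i}$ has a trace class inverse;*
- *$\|(\overline{D_i}-z)^{-1}\|\le\omega(|z|)/|z|$ on the ray $\arg z=\pi/4$;*
- *the Dirac operator of $S_1\times S_2$ has no self-adjoint extension.*

We first construct two ungraded operators, and then turn them into triples.

### 6.1 Two Block-Diagonal Operators

Let $\mathcal V=\bigoplus_k\mathcal V_k$ be an algebraic sum of finite-dimensional Hilbert spaces. Let $F$ be the span of an orthonormal sequence $(e_l)_{l\ge0}$. Let $\Theta:\mathcal V\to F$ be linear, with a formal adjoint $\Theta^\dagger:F\to\mathcal V$.

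Equip $\mathcal E=\mathcal V\oplus F\oplus F$ with the hermitian form whose value on $(v,f,g)$ is $\|v\|^2+2\operatorname{Re}\langle f,g\rangle$. Its Hilbert completion $\mathcal H$ is a Krein space. The map
$$
(v,f,g)\longmapsto\big(v-\Theta^\dagger g,\ f+\Theta v-\tfrac12\Theta\Theta^\dagger g,\ g\big)
$$
is a bijection of $\mathcal E$ that preserves the form. So $\mathcal E$ is the algebraic Krein-orthogonal sum of finite-dimensional nondegenerate blocks of two kinds. These are the spaces $X_k=\{(v,\Theta v,0):v\in\mathcal V_k\}$, and the images $Y_l$ of $0\oplus\mathbb Ce_l\oplus\mathbb Ce_l$.

We use this construction twice.

- For $n\ge1$, let $\mathcal V_{2n-1}=\mathbb C^2$ have coordinates $(a_n,b_n)$ and squared norm $4^{-n}|a_n-b_n|^2+16^{-n}|a_n|^2$. Let $\mathcal V_{2n}=\mathbb C$ have coordinate $c_n$ and squared norm $16^{-n}|c_n|^2$. Put
$$\Theta v=\sum_{n\ge1}\big(a_ne_{n-1}+(b_n+c_n)e_n\big).$$
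- Let $\mathcal V'_k=\mathbb Cp_k$, with $\|p_{2n-1}\|^2=\|p_{2n}\|^2=4^{-n}$. Put
$$\Theta'p_{2n-1}=2^ne_n,\qquad\Theta'p_{2n}=-2^ne_n-2^{n+1}e_{n+1}.$$

Primes refer to the second construction. Let $\mu_{2n}=0$, and let $\mu_{2n-1}$ be the self-adjoint operator on $\mathcal V_{2n-1}\cong X_{2n-1}$ defined by $4^{-n}\langle v,\mu_{2n-1}v\rangle=2\operatorname{Im}(\bar a_nb_n)$.

List the pairs $(X_k,X_k')$, the blocks $Y_l$ and the blocks $Y_l'$ in a single sequence. Attach a number $\lambda_r>0$ to its $r$-th item, $r\ge1$. Define symmetric operators $A$ on $\mathcal E$ and $B$ on $\mathcal E'$ as multiplication by these numbers, except that we add $\mu_k$ to $A$ on $X_k$.

Let $P_r,P_r'$ be the Krein-orthogonal projections onto the blocks of the $r$-th item, a missing block giving the zero projection. Put $C_\pm=A\otimes1\pm1\otimes B$. Choosing the $\lambda_r$ successively and large enough, we arrange the following.

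**(a)** The operator $C_\pm^{-1}(P_r\otimes P'_{r'})$, with the inverse taken on the block, exists and has norm at most $2^{-r-r'}$. We except only $C_-$ with $r=r'$.

**(b)** For $\arg z\in\frac\pi4+\frac\pi2\mathbb Z$, the trace norms of $(A-z)^{-1}P_r$ and $(B-z)^{-1}P_r'$ are at most $2^{-r}\min(1,\omega(|z|)/|z|)$. For $z=0$ they are at most $2^{-r}$.

Condition (a) imposes finitely many lower bounds on each new $\lambda_r$. In (b), the trace norms are at most $K_r/\max(\lambda_r,|z|)$ for large $\lambda_r$, with $K_r$ independent of $\lambda_r$. Choose $t_r\ge1$ such that $\omega\ge2^rK_r$ on $[t_r,\infty)$. It then suffices to take $\lambda_r\ge2^rK_rt_r$.

Summing over blocks, we see that each of $A$, $B$ and $C_+$ maps its domain onto itself with a bounded inverse. A symmetric operator $T$ with this property is essentially self-adjoint. Indeed, for $\psi\in\mathcal D(T^\times)$, the vector $\psi-\overline{T^{-1}}\,T^\times\psi$ is orthogonal to the range of $T$, hence zero. The remaining operator $C_-$ behaves differently.

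**Lemma 6.1.** *The hermitian form $i\Gamma_{C_-}$ is semidefinite and nonzero.*

**Proof.** Write $C=C_-$. Let $\mathcal E_0=\bigoplus_kX_k\otimes X_k'$, let $\mathcal E_1$ be the sum of all other products of blocks, and let $N$ be the Krein-orthogonal complement of $\mathcal E_1$.

*The space $N$.* Every $\psi\in N$ is, coordinate by coordinate, a sum
$$
\psi=\sum_k(v_k,\Theta v_k,0)\otimes(p_k,\Theta'p_k,0),\qquad v_k\in\mathcal V_k .
$$
This holds because each coordinate is given by pairing with a vector in a finite sum of blocks. So $\psi$ is described by sequences $(a_n,b_n,c_n)$, and we put $c_0=0$.

The $F\otimes F$ component of $\psi$ is
$$
\sum_n2^n\big((b_n-c_n)\,e_n+(a_n-c_{n-1})\,e_{n-1}\big)\otimes e_n .
$$
The squared norms of its other three components add up to a quantity comparable to
$$
\sum_n|a_n-b_n|^2+4^{-n}\big(|a_n|^2+|b_n|^2+|c_n|^2\big).
$$
Since $|c_n|^2\le n\sum_j|c_j-c_{j-1}|^2$, it follows that $\|\psi\|^2$ is comparable to
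$$
\|\psi\|_N^2=\sum_n|c_n-c_{n-1}|^2+4^n|a_n-c_{n-1}|^2+4^n|b_n-c_n|^2 .
$$
In terms of the three sequences appearing here, $\mathcal E_0$ consists of the triples of finitely supported sequences whose first member sums to zero. These are dense in $(\ell^2)^3$. Hence $\mathcal E_0$ is dense in $N$, and $N\cong(\ell^2)^3$.

*The operator induced on $N$.* Define a symmetric operator $Q$ in the Hilbert space $N$, with domain $\mathcal E_0$, by $\langle Qe,\nu\rangle_N=(Ce,\nu)$. Its quadratic form is $2\sum_n\operatorname{Im}(\bar a_nb_n)$. This differs from $2\sum_n\operatorname{Im}(\bar c_{n-1}c_n)$ by a bounded form, because $\sum_n2^{-n}\sqrt n<\infty$.

Up to a bounded symmetric operator, $Q$ is therefore $Q_0\oplus0\oplus0$. Here
$$
Q_0(1-\mathsf S)c=i(1+\mathsf S)c
$$
for finitely supported $c$, where $\mathsf S$ is the unilateral shift. The range of $Q_0+i$ is dense, and the closure of the range of $Q_0-i$ has codimension one. By von Neumann's description of the adjoint domain, the boundary form $i\Gamma_Q$ is semidefinite and nonzero.

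*Comparison of the boundary forms.* By (a), there is a bounded Krein-self-adjoint operator $G$ that inverts $C$ on $\mathcal E_1$ and vanishes on $\mathcal E_0$. For $\psi\in\mathcal D(C^\times)$, put $\nu=\psi-GC^\times\psi$. Then
$$
(Ce,\nu)=0\quad(e\in\mathcal E_1),\qquad (Ce,\nu)=(e,C^\times\psi)\quad(e\in\mathcal E_0).
$$
Thus $\nu\in N$ and $\nu\in\mathcal D(Q^\dagger)$, and $\langle\cdot,Q^\dagger\nu\rangle_N=(\cdot,C^\times\psi)$ on $N$. For two such vectors the terms containing $G$ cancel, and we get
$$
\Gamma_C(\psi',\psi)=(\nu',C^\times\psi)-(C^\times\psi',\nu)=\Gamma_Q(\nu',\nu).
$$

It remains to see that every $\nu\in\mathcal D(Q^\dagger)$ occurs. Choose a vector $\varphi$ with $(\cdot,\varphi)=\langle\cdot,Q^\dagger\nu\rangle_N$ on $N$, and put $\psi=\nu+G\varphi$. Testing on $\mathcal E_0$ and on $\mathcal E_1$ shows that $C^\times\psi=\varphi$, so $\psi$ is mapped to $\nu$. ∎

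### 6.2 Proof of Theorem 6.1

Let $\widehat{\mathcal H}$ be the sum of $\mathcal H$ and its complex conjugate space, the latter carrying minus the conjugate product. Let $\widehat A$ be the sum of $A$ and its conjugate. We define the two triples as follows.

| | Space | Product on $\mathbb C^2$ | Grading | Dirac operator |
|---|---|---|---|---|
| $S_1$ | $\mathbb C^2\otimes\widehat{\mathcal H}$ | $\sigma_x$ | $\sigma_z$ | $\sigma_x\otimes\widehat A$ |
| $S_2$ | $\mathbb C^2\otimes\mathcal H'$ | $\sigma_z$ | $\sigma_z$ | $i\sigma_y\otimes B$ |

The operator $J_1$ conjugates $\mathbb C^2$ and exchanges the two summands of $\widehat{\mathcal H}$. The operator $J_2$ is complex conjugation, which commutes with $B$ because $\Theta'$ is real.

The signs $(\sigma,\epsilon,\epsilon'',\kappa)$ are $(1,1,1,-1)$ and $(0,1,1,1)$, which give the stated dimensions. Both triples are self-adjoint, and the assertions on their resolvents follow from (b).

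Since $\beta=\sigma_z$, the sesquilinear form $(\Phi,D\Psi)$ of the product is that of
$$
1\otimes1\otimes(\widehat A\otimes1)+\sigma_y\otimes\sigma_y\otimes(1\otimes B),
$$
with the standard inner product on $\mathbb C^2\otimes\mathbb C^2$. Diagonalizing $\sigma_y\otimes\sigma_y$ splits $\Gamma_D$ into copies of $\Gamma_{C_\pm}$ and of $-\overline{\Gamma_{C_\pm}}$.

We know that $\Gamma_{C_+}=0$. The numbers $\Gamma_{C_-}(\psi,\psi)$ are purely imaginary, so conjugating them and changing their sign has no effect. By Lemma 6.1, $i\Gamma_D$ is semidefinite and nonzero.

Suppose that $D'$ is a self-adjoint extension of $D$. Then $\Gamma_D$ vanishes on $\mathcal D(D')$. By the Cauchy–Schwarz inequality, it vanishes on $\mathcal D(D')\times\mathcal D(D^\times)$. This gives $D^\times\subset D'^\times=D'$, so $\Gamma_D=0$, a contradiction. ∎

## 7 Conclusion

The tensor product theorem of [3] holds with self-adjoint Dirac operators, for an arbitrary self-adjoint second factor, exactly when the first factor satisfies the trace condition. The triples satisfying this condition are closed under products. They include finite triples, ordinary spectral triples, and manifolds with complete Wick-rotated metric. Self-adjointness alone is not preserved, so the trace condition is a natural replacement for it among the axioms of an IST.

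The diamond of Section 5 is geodesically incomplete, and the triples of Section 6 are not manifolds. We have not decided whether Theorem 5.1 has a geodesically complete analogue, nor whether a product of two self-adjoint manifold ISTs can fail to have a self-adjoint extension.
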